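\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Continuity of restricted volumes beyond log canonical singularities}
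\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Building on work of Nakamaye \cite{na1}, \cite{na2}, Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa \cite{elmnp2} showed that on a smooth projective variety the restricted volume tends to zero along every component of an augmented base locus. The corresponding statement for singular varieties was left open in \cite{bcl} and in \cite{mu}, \S7.1. We prove it with no condition on the singularities along the component. Around the component we allow arbitrary normal singularities, provided that those which are worse than log canonical do not vary in moduli. The precise statement is:

\begin{theoremalpha}\label{main}
Let $X$ be a normal complex projective variety, $D$ an $\RR$-Cartier divisor on $X$, and $V$ an irreducible component of $\BB_+(D)$. Assume that the generic point of $V$ has an open neighborhood $X^\circ$ such that $X^\circ\smallsetminus V$ is tame. Then
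$$\lim_{j\to\infty}\vol_{X|V}(D_j)=0$$
for every sequence of $\QQ$-Cartier divisors $D_j$ converging to $D$ in $N^1(X)_\RR$.
\end{theoremalpha}

Here $\BB_+(D)$ is the stable base locus $\BB(D-A)$, for any small enough ample $A$ such that $D-A$ is $\QQ$-Cartier \cite{elmnp1}. By a theorem of Zariski it has no isolated points (cf.\ \cite{elmnp2}, Proposition 1.1). For $d=\dim V$ and $L$ a $\QQ$-Cartier divisor, the \emph{restricted volume} is
$$\vol_{X|V}(L)=\limsup_{m\to\infty}\frac{d!}{m^d}\dim {\rm Im}\big(H^0(X,mL)\to H^0(V,mL_{|V})\big).$$

Tameness is defined as follows. A normal variety $Y$ is \emph{log canonical} at a point if near that point there is an effective $\QQ$-divisor $\Delta$ such that $(Y,\Delta)$ is a log canonical pair. A \emph{leaf} of $Y$ is a smooth irreducible locally closed subset $S$ such that, for all $x\in S$, the values at $x$ of the germs of vector fields on $Y$ form exactly the space $T_xS$. Borrowing a term of K.~Saito \cite{sa}, we call a closed subset $\Sigma\subseteq Y$ \emph{holonomic} if there are closed subsets $\emptyset=\Sigma_0\subset\dots\subset\Sigma_k=\Sigma$ such that each $\Sigma_i\smallsetminus\Sigma_{i-1}$ is a leaf. We say that $Y$ is \emph{tame} if it is log canonical outside a holonomic subset. Any variety \'etale over a tame one is tame.

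The hypothesis of Theorem \ref{main} holds trivially unless $V$ is strictly contained in a component of the non-log-canonical locus. The next statement covers many varieties on which that locus is large.

\begin{corollaryalpha}\label{types}
Let $X$ be a normal complex projective variety. Assume one of the following:
\begin{itemize}
\item the germs $(X,x)$ fall into at most countably many analytic isomorphism classes.
\item $K_X$ is $\QQ$-Cartier, and the germs which are not log canonical fall into at most countably many such classes.
\end{itemize}
Then $X$ is tame, so the conclusion of Theorem \ref{main} holds for all $D$ and $V$.
\end{corollaryalpha}

This is deduced in \S6. The first condition holds, for example, for all products and symmetric products of normal varieties with isolated singularities, and for normal varieties on which an algebraic group acts with finitely many orbits.

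As in the smooth case, Theorem \ref{main} leads to a numerical description of $\BB_+$. Let $\vol^+_{X|V}(D)$ be the infimum of $\vol_{X|V}(D+A)$ over all ample $A$ such that $D+A$ is $\QQ$-Cartier.

\begin{corollaryalpha}
Let $D$ be an $\RR$-Cartier divisor on a normal complex projective variety $X$. If $X\smallsetminus\BB_+(D)$ is tame, then $\BB_+(D)$ is the union of the positive dimensional subvarieties $V$ with $\vol^+_{X|V}(D)=0$.
\end{corollaryalpha}
\begin{proof}
One inclusion is Theorem \ref{main}. If $V\not\subseteq\BB_+(D)$, then $D\sim_\RR A+E$, with $A$ an ample $\QQ$-divisor and $E$ effective and not containing $V$. Hence $\vol^+_{X|V}(D)\ge (A^d\cdot V)>0$.
\end{proof}

The \emph{moving Seshadri constant} $\epsilon(\|D\|;x)$ is $0$ if $x\in\BB_+(D)$. Otherwise it is the supremum of the Seshadri constants $\epsilon(A;x)$ over all decompositions $\mu^*D\equiv A+E$, where $\mu$ is a projective birational morphism which is an isomorphism over $x$, $A$ is an ample $\QQ$-divisor, and $E$ is effective and avoids $x$. Murayama shows that this function is continuous on the open cone where $x\notin\BB_+(D)$ (\cite{mu}, Proposition 7.1.2), and notes that going further requires a singular version of \cite{elmnp2}.

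\begin{corollaryalpha}
If $X$ is projective and tame, then $\epsilon(\|\cdot\|;x)$ is continuous on all of $N^1(X)_\RR$, for every $x\in X$.
\end{corollaryalpha}
\begin{proof}
Let $x\in\BB_+(D)$, and let $V$ be a component through $x$. By the result just quoted, it suffices to show that $\epsilon(\|D_j\|;x)\to0$ for rational $D_j\to D$. For any decomposition of $D_j$ as above, $\epsilon(A;x)^d\le (A^d\cdot\tilde V)\le\vol_{X|V}(D_j)$, where $\tilde V$ is the proper transform. Now apply Theorem \ref{main}.
\end{proof}

Several related results were known on singular varieties. For \emph{nef} divisors, Nakamaye's theorem was extended by Cacciola-Lopez \cite{cl} to varieties whose non-log-canonical locus has dimension at most one, and by Birkar \cite{bi} to all projective schemes. Without nefness, Boucksom-Cacciola-Lopez \cite{bcl} proved that $\vol_{X|V}(D)=0$ on any normal variety when $D$ is rational, and Lopez \cite{lo} gave a version for real divisors. These last two results concern the value at $D$, and do not rule out a jump there. For components of codimension one see also \cite{bfj}. We do not settle the problem for all normal varieties; the case which remains is described in Remark \ref{open}.

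The proof measures the size of sections along arcs. Differentiating sections, a method used for base loci in \cite{eln}, shows that this size changes slowly as the arc moves. On a singular stratum there may be no ambient vector field along which to differentiate. If the stratum is log canonical, we differentiate on the stratum and lift the result back to $X$ with a fixed twist (\S3). Each lifted section then supplies the boundary for the next lifting. This kind of iteration is due to Siu \cite{siu}; see \cite{ep} for an algebraic treatment by adjoint ideals. The outcome is a Harnack inequality near $V$ (\S4). It allows us to glue a section on $V$ to a linear series on $X$ (\S5), much as Collins-Tosatti \cite{ct} glue currents in the nef case. We also make essential use of the envelope theorem of Wu \cite{wu} and Fang-Han-Xia \cite{fhx}.

\section{Extremal functions}

In \S2--\S4 we fix $X$, $D$ and $V$ as in Theorem \ref{main}, with $D$ big. Up to $\RR$-linear equivalence we have $D=\sum d_iG_i$, where the $G_i$ are effective Cartier divisors not containing $V$. Choose an effective very ample Cartier divisor $\Gamma$, not containing $V$, whose support contains the $G_i$, the set $X\smallsetminus X^\circ$, and the other components of $\BB_+(D)$. Put
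$$U=X\smallsetminus\Gamma=\Spec R \qquad{\rm and}\qquad D_t=D+t\Gamma\quad(t\in\QQ).$$
Then $U\smallsetminus V$ is tame. By perturbing the $d_i$, for any $t<t'$ one finds a $\QQ$-Cartier divisor $L$ supported on $\Gamma$ such that $L-D_t$ and $D_{t'}-L$ are effective and ample. We say that such an $L$ lies \emph{between} $D_t$ and $D_{t'}$.

Sections are regarded as functions: if $L$ is supported on $\Gamma$, then $H^0(L)$ consists of $0$ and the $s\in R$ with $\dv(s)+L\ge0$.

Let $K$ be the completed algebraic closure of the field of Laurent series over $\CC$, with its non-Archimedean absolute value. Nonzero integers have absolute value $1$. A point $x\in X(K)$ extends to the valuation ring of $K$, so it has a center on $X$. It also defines an order of vanishing $v_x=-\log|\cdot(x)|$ on ideal sheaves, and on $\RR$-Cartier divisors whose support does not contain $x$. For $x\in U(K)$ we write
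$$\ell(x)=v_x(\Gamma)\qquad{\rm and}\qquad\rho(x)=v_x(\II_V).$$
A statement holds for \emph{general} $x$ if it holds for all $K$-points outside some proper closed $\CC$-subvariety. Inequalities between divisors on a smooth projective model can be checked on general points, by using arcs transverse to the components. The letter $C$ denotes a positive constant, not always the same, which is independent of the points, the sections, and the parameters $m$ and $t$.

\begin{definition}
For $x\in U(K)$, set
$$\Phi_t(x)=\sup\big\{\tfrac1m\log|s(x)|~:~m\ge1,\ s\in H^0(mD_t)\big\}.$$
A \emph{model function of level $t$} is a function $\Psi=\frac1m\log\max_i|s_i|$, given by finitely many nonzero $s_i\in H^0(mD_t)$.
\end{definition}

For such a $\Psi$ we have $\Psi(x)\le\Phi_t(x)\le v_x(D_t)$. The function $t\mapsto\Phi_t(x)$ is nondecreasing, and multiplication of sections shows that it is concave on $\QQ$.

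\begin{lemma}\label{lipschitz}
There are $\eta>0$ and $C_0>0$ such that, for $x\in(U\smallsetminus V)(K)$ and $-\eta\le t\le t'$, the value $\Phi_t(x)$ is finite and
$$\Phi_{t'}(x)\le\Phi_t(x)+C_0(t'-t)\big(\rho(x)+\ell(x)\big).$$
\end{lemma}
\begin{proof}
For small rational $\eta$, a divisor $L$ between $D_{-3\eta}$ and $D_{-2\eta}$ has $\BB(L)=\BB_+(D)\subseteq V\cup\Gamma$. The base ideal of some multiple of $L$ therefore contains a power of $\II_V\cdot\OO_X(-\Gamma)$. Hence $\Phi_{-2\eta}\ge-C(\rho+\ell)$. On the other hand $\Phi_{-\eta}\le C\ell$. By concavity, all slopes to the right of $-\eta$ are at most $(\Phi_{-\eta}-\Phi_{-2\eta})/\eta$.
\end{proof}

We next recall what we need from the pluripotential theory of Boucksom-Jonsson \cite{bj}. It takes place on the space $X^{\rm an}$ of semivaluations trivial on $\CC$, to which all the $v_x$ belong. A \emph{homogeneous Fubini-Study function} for a $\QQ$-line bundle $L$ is a function $v\mapsto-\frac1m\min_iv(\sigma_i)$, where the $\sigma_i$ are finitely many nonzero sections of $mL$, read in a local trivialization. These functions are $L$-psh, nonpositive, and homogeneous under scaling of $v$.

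\begin{theorem}\label{envelope}
Let $L$ be a $\QQ$-line bundle on a normal projective variety.

\noindent(i) {\rm(\cite{fhx}, Main Theorem; cf.\ \cite{wu})} The upper semicontinuous regularization of the supremum of a nonempty bounded above family of $L$-psh functions is $L$-psh.

\noindent(ii) {\rm(\cite{bj}; see \cite{fhx}, Proposition 2.1(3))} A homogeneous $L$-psh function is a decreasing limit of homogeneous Fubini-Study functions for $\QQ$-line bundles $L_j$ converging numerically to $L$.
\end{theorem}

\begin{lemma}\label{model}
If $-\eta\le t<t'$, there is a model function $\Psi$ of level $t'$ such that $\Phi_t\le\Psi$ on $U(K)$.
\end{lemma}
\begin{proof}
Choose a $\QQ$-Cartier $L$ and a rational $\epsilon>0$ with $D_t\le L\le D_{t'}-\epsilon\Gamma$. Let $\varphi$ be the regularized supremum of all homogeneous Fubini-Study functions for $L$. It is $L$-psh by (i), and it is homogeneous since scaling acts by homeomorphisms. By (ii), $\varphi\le\varphi_j$ for a homogeneous Fubini-Study function $\varphi_j$ for some $L_j$ such that $L+\epsilon\Gamma-L_j$ is ample. Multiply powers of the sections defining $\varphi_j$ by generating sections of a multiple of this ample divisor. This exhibits $\varphi_j$ as a Fubini-Study function for $L+\epsilon\Gamma$. Then $\Psi(x)=v_x(L+\epsilon\Gamma)+\varphi_j(v_x)$ is a model function of level $t'$, and $\Phi_t(x)\le v_x(L)+\varphi(v_x)\le\Psi(x)$.
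\end{proof}

\section{Lifting derivatives}

\begin{definition}
Let $Z\subseteq U$ be an irreducible closed subset. A derivation $\xi$ of $\OO(Z)$ is \emph{admissible} if there is an integer $e\ge0$ such that
$$\xi\big(H^0(mD_t)_{|Z}\big)\subseteq H^0(mD_t+e\Gamma)_{|Z}\qquad\text{for all $m$ and $t$.}$$
\end{definition}

It is enough to find $e$ with $\xi(H^0(L)_{|Z})\subseteq H^0(L+e\Gamma)_{|Z}$ for all Cartier divisors $L$ supported on $\Gamma$. Indeed, $L=\sum\lceil md_i\rceil G_i+\lceil mt\rceil\Gamma$ satisfies $mD_t\le L\le mD_t+C\Gamma$.

\begin{lemma}\label{ambient}
A derivation $\xi$ of $R$ which preserves the ideal of $Z$ induces an admissible derivation of $\OO(Z)$.
\end{lemma}
\begin{proof}
Let $E$ be a component of $\Gamma$. The discrete valuation ring $\OO_{X,E}$ is a localization of a finitely generated algebra, so $\xi$ maps it into a fixed fractional ideal. Hence $\ord_E\xi(s)\ge\ord_Es-C$ for all $s$.
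\end{proof}

The main result of this section deals with derivations which need not extend to $X$. We use the following theorem of Ambro \cite{am} and Fujino (\cite{fu}, Theorem 6.3). A \emph{stratum} of a simple normal crossings (SNC) divisor is an irreducible component of an intersection of its components.

\begin{theorem}\label{AF}
Let $\nu:Y\to X$ be a surjective morphism of projective varieties, with $Y$ smooth. Let $B$ be a $\QQ$-divisor on $Y$ with SNC support and coefficients in $[0,1]$, and $M$ a Cartier divisor such that $M-K_Y-B\sim_\QQ\nu^*A$, with $A$ ample. Then $H^1(X,\nu_*\OO_Y(M))=0$. Moreover, every associated point of $R^1\nu_*\OO_Y(M)$ is the generic point of $X$ or of the image of a stratum of $\lfloor B\rfloor$.
\end{theorem}

\begin{proposition}\label{lifting}
Let $Z\subseteq U$ be an irreducible closed subset at whose generic point $X$ is log canonical, and let $\xi$ be a derivation of $\OO(Z)$. Then some multiple of $\xi$ by a nonzero element of $\OO(Z)$ is admissible.
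\end{proposition}
\begin{proof}
By Lemma \ref{ambient} we may assume $Z\ne U$. Let $\bar Z$ be the closure of $Z$ in $X$.

\smallskip\noindent
\emph{Step 1.} We first make the choices which do not depend on the section. There is an effective $\QQ$-divisor $\Delta$ on $X$ such that $K_X+\Delta$ is $\QQ$-Cartier and $(X,\Delta)$ is log canonical at the generic point of $Z$. To see this, let $\Delta_0$ be the closure of a local boundary, with $k(K_X+\Delta_0)$ Cartier at that point. Then add $\frac1k$ times the divisor of a general section of a sufficiently ample twist of $\OO_X(-k(K_X+\Delta_0))$.

We can also assume that $\bar Z$ is a log canonical center. For this, add the average of many general hypersurfaces of large degree through $\bar Z$, multiplied by the log canonical threshold of $\II_{\bar Z}$ at its generic point.

Fix a log resolution $\mu:Y\to X$ of $(X,\Delta+\Gamma)$. Let $B$ be the reduced SNC divisor formed by the exceptional locus and the preimage of $\Delta+\Gamma$. Choose $g\in R$, nonzero on $Z$, so that the support of an effective divisor $\Theta=\dv(g)+k_0\Gamma\ge\Gamma$ has the following properties:
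\begin{itemize}
\item it contains the non-log-canonical locus of $(X,\Delta)$, and every log canonical center which does not contain $\bar Z$.
\item $Z\smallsetminus\Theta$ is smooth, and every stratum of $B$ mapping into $\bar Z$ is smooth over $Z\smallsetminus\Theta$.
\end{itemize}
For a prime divisor $F$ over $X$, let $a(F)$ and $a_Y(F)$ be its log-discrepancies with respect to $(X,\Delta)$ and $(Y,B)$. There is an integer $c\ge0$ such that:

\smallskip\noindent
(a) $a_Y(F)\le a(F)+c\ord_F\Theta$ for all $F$.

\smallskip\noindent
(b) If $W$ is a stratum of $B$ mapping onto $\bar Z$, then near each point of $W$ there is a section $\tilde\xi$ of $T_Y(-\log B)\otimes\OO_Y(c\mu^*\Theta)$ such that $\tilde\xi(s)_{|W}$ is the pull-back of $\xi(s_{|Z})$, for all $s\in R$.

\smallskip
For (a), write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. The components of $\Delta_Y$ with coefficient greater than $1$ lie over $\Theta$, so $\Delta_Y\le B+c\mu^*\Theta$ for large $c$. For (b), note that $T_Y(-\log B)_{|W}\to\mu^*T_Z$ is surjective over $Z\smallsetminus\Theta$, by the smoothness of the strata contained in $W$. Cover $Y$ by finitely many affine open sets $Y_\alpha$. A logarithmic vector field lifting $\xi$ exists on each affine set $Y_\alpha\smallsetminus\mu^{-1}\Theta$, and it has a pole of finite order along $\mu^*\Theta$.

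Finally, fix a multiple $H$ of $\Gamma$ such that $H\ge(2c+1)k_0\Gamma$ and $H-K_X-\Delta-\Theta$ is ample. Let $L$ be a Cartier divisor supported on $\Gamma$, and $s\in H^0(L)$. We will show that
$$\phi:=g^{2c+1}\,\xi(s_{|Z})\ \in\ H^0(L+H)_{|Z}.$$
We may assume $s_{|Z}\neq0$. Then $G=\dv(s)+L$ is effective and does not contain $Z$.

\smallskip\noindent
\emph{Step 2.} Take a resolution $\nu:Y'\to X$, factoring through $Y$, such that $\nu^{-1}(\bar Z)$ is a divisor which has simple normal crossings together with the exceptional locus and the preimage of $\Delta+G+\Theta$. For a small rational $\epsilon>0$ write
$$K_{Y'}+\sum b_FF=\nu^*\big(K_X+\Delta+(1-\epsilon)(G+\Theta)\big),$$
so that $b_F=1-a(F)+(1-\epsilon)\ord_F(G+\Theta)$. For $\epsilon$ small, $b_F=1$ only when $\ord_F(G+\Theta)=a(F)=0$.

Let $T$ be the sum of the $F$ with $b_F=1$ which map into $\bar Z$, and $T'$ the sum of the other $F$ with $b_F=1$. By the choice of $\Theta$, every component of $T$ maps onto $\bar Z$. By the SNC condition, no stratum of $T'$ maps into $\bar Z$. As $\bar Z$ is a log canonical center, it follows that $T\ne0$. Put
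$$J=\sum_{b_F\ne1}\lfloor b_F\rfloor F\qquad{\rm and}\qquad M=\nu^*(L+H)-J.$$
Then
$$(M-T)-\Big(K_{Y'}+T'+\sum\{b_F\}F\Big)\sim_\QQ\nu^*\big(H-K_X-\Delta-\Theta+\epsilon(L+\Theta)\big),$$
which for small $\epsilon$ is the pull-back of an ample divisor. The sheaf $\nu_*\OO_T(M)$ is supported on $\bar Z$, so by Theorem \ref{AF} its map to $R^1\nu_*\OO_{Y'}(M-T)$ is zero. The vanishing in the same theorem now shows that
$$H^0(Y',\OO_{Y'}(M))\longrightarrow H^0(T,\OO_T(M))$$
is surjective. Since $\nu_*J\ge0$, the source is contained in $H^0(L+H)$. It remains to see that the pull-back of $\phi$ to $T$ is a section of $\OO_T(M)$.

\smallskip\noindent
\emph{Step 3.} This can be checked in codimension one on $T$. The pull-back is regular over $U$, and no stratum of $T$ lies in $\nu^{-1}\Gamma$ or in the support of $J$. So let $P$ be a component of $T_0\cap F$, where $T_0$ is a component of $T$ and $F$ a component of $\nu^{-1}\Gamma$ or of $J$. We have to prove
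\begin{equation}\label{order}
\ord_P(\phi)+\ord_F(L+H)\ge\lfloor b_F\rfloor.
\end{equation}
If $\ord_F(G+\Theta)=0$, then the generic point of $P$ lies over $U$ and $b_F<1$, so this is clear. Assume $\ord_F(G+\Theta)>0$.

By (a) we have $a_Y(T_0)=0$, so the center of $T_0$ on $Y$ is a stratum $W$ of $B$ mapping onto $\bar Z$. Take $\tilde\xi$ as in (b), near the image of the generic point of $P$. On $T_0$, the function $\phi$ is the restriction of $g^{2c+1}\tilde\xi(s)$, whose only possible pole through $P$ is $F$. Hence $\ord_P(\phi)\ge\ord_F(g^{2c+1}\tilde\xi(s))$.

At the generic point of $F$, the pull-back of $\Omega_Y(\log B)$ has colength $a_Y(F)$ in $\Omega_{Y'}(\log F)$, and the latter contains $ds/s$. Therefore
$$\ord_F\tilde\xi(s)\ge\ord_Fs-a_Y(F)-c\ord_F\Theta.$$
Using (a) and $H\ge(2c+1)k_0\Gamma$, the left hand side of (\ref{order}) is at least
$$\ord_F(G+\Theta)-a(F)=b_F-1+\epsilon\ord_F(G+\Theta)>b_F-1.$$
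As it is an integer (or $+\infty$), (\ref{order}) follows.
\end{proof}

\begin{corollary}\label{strata}
There are closed subsets $V\cap U=Y_0\subset Y_1\subset\dots\subset Y_q=U$ such that each $S_i=Y_i\smallsetminus Y_{i-1}$ is smooth and irreducible, and its tangent sheaf is generated by finitely many admissible derivations of its closure $Z_i\subseteq U$.
\end{corollary}
\begin{proof}
Let $\Sigma\subseteq U\smallsetminus V$ be a holonomic subset outside of which $U\smallsetminus V$ is log canonical. The first terms of the chain are the sets $Y_0\cup\Sigma_i$. The derivations of $R$ are tangent to each leaf and generate its tangent sheaf, so Lemma \ref{ambient} applies to these terms.

The other terms are found by descending from $U$. If a closed set $Y$ strictly contains $Y_0\cup\Sigma$, take a component $Z$ of $Y$ not contained in $Y_0\cup\Sigma$. By Proposition \ref{lifting}, admissible derivations generate the tangent sheaf of a smooth dense open subset of $Z$. Shrink this subset so that it avoids $Y_0\cup\Sigma$ and the other components, and remove it from $Y$. The process stops by Noetherianity.
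\end{proof}

\section{A Harnack inequality}

In this section we assume that there is a \emph{retraction} $\pi:X\dashrightarrow V$, that is, a rational map defined at the generic point of $V$ and equal to the identity on $V$.

For each $Z_i$ containing $V\cap U$, choose a projective resolution $\tilde Z_i\to Z_i$ which is an isomorphism over $S_i$, and such that $\tilde Z_i\smallsetminus S_i$ is an SNC divisor. By generic smoothness there is $f\in R$, nonzero on $V$, such that $U_f=\{f\neq0\}$ has the following properties:
\begin{itemize}
\item $\pi$ is a morphism on $U_f$, and $U_f$ meets none of the other $Z_i$.
\item above $U_f$, each $\tilde Z_i$ and each component of $\tilde Z_i\smallsetminus S_i$ is smooth over $V$.
\end{itemize}
Fix $\Gamma_1=\dv(f)+k\Gamma\ge\Gamma$, and put $\lambda(x)=v_x(\Gamma_1)\ge\ell(x)$.

Fix also generators $r_j$ of the algebra $R_f$, and for $x,x'\in U_f(K)$ let $\dist(x,x')=\max_j|r_j(x)-r_j(x')|$. For each $h\in R_f$ there is a constant $C_h$ such that
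\begin{equation}\label{variation}
|h(x)|\le e^{C_h\lambda(x)},\qquad |h(x)-h(x')|\le e^{C_h\lambda(x)}\dist(x,x')\quad\text{if }\dist(x,x')\le1.
\end{equation}
Each of the functions $\ell$, $\lambda$, and $k'\lambda-\rho$ for $k'\gg0$, has the form $\log\max_j|h_j|$ with finitely many $h_j\in R_f$. So (\ref{variation}) gives a constant $C$ such that, if $\dist(x,x')<e^{-C\lambda(x)}$, then
\begin{equation}\label{nearby}
\ell(x')=\ell(x),\quad\lambda(x')=\lambda(x),\quad\rho(x')\ge\min\{\rho(x),\,-\log\dist(x,x')-C\lambda(x)\}.
\end{equation}
We call $x\in(U_f\smallsetminus V)(K)$ \emph{$N$-deep} if $\rho(x)>N\lambda(x)$. For $\kappa>0$ we consider the ball
$$\Omega_\kappa(x)=\{x'\in U_f(K)~:~\dist(x,x')\le e^{-\kappa\rho(x)}\}.$$

\begin{proposition}\label{harnack}
There are $N,\kappa>0$ and an integer $\Lambda\ge1$ with the following property. If $x$ is $N$-deep, then $\pi(x)\in\Omega_\kappa(x)$. If moreover $t\ge0$, and $M$ is a real number such that $\Phi_t\le M$ on $\Omega_\kappa(x)$, then
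$$M-\Phi_t(x)\le\Lambda\big(M-\Phi_t(\pi(x))\big).$$
\end{proposition}

The point is that the constants do not degenerate as $t\to0$. We move from $x$ to $\pi(x)$ one stratum at a time.

\begin{lemma}\label{onestep}
There are $N_0,\kappa_0>0$ and an integer $\Lambda_0\ge1$ with the following property. For every $N_0$-deep $x\in S_i(K)$ there is $x'\in Y_{i-1}(K)\cap\Omega_{\kappa_0}(x)$ such that $\pi(x')=\pi(x)$ and
$$M-\Phi_t(x)\le\Lambda_0\big(M-\Phi_t(x')\big)$$
whenever $t\ge0$ and $\Phi_t\le M$ on $\Omega_{\kappa_0}(x)$.
\end{lemma}
\begin{proof}
We write $\lambda=\lambda(x)$ and $\rho=\rho(x)$, and increase $N_0$ finitely many times along the way.

\smallskip\noindent
\emph{Step 1.} We construct a disc through $x$. The part of $\tilde Z_i$ above $U_f$ is covered by affine charts $\Spec B$ of the following kind. The chart maps under $\pi$ to an affine open subset of $V$. The complement of $S_i$ is given by an equation $z_1\cdots z_n=0$. For each $j$ there is a derivation $\partial_j$ of $B$ which kills the functions pulled back from $V$ and satisfies $\partial_jz_j=1$.

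We can choose finitely many such charts so that every $x$ lies in one of them whose generators are bounded by $e^{C\lambda}$ at $x$. Indeed, embed the variety in the product of $U_f$ with a projective space. The point $x$ lies in a standard chart on which its projective coordinates are bounded by $1$. Cover that chart by finitely many principal open sets $\{h_\alpha\ne0\}$ of the required kind. An identity $\sum c_\alpha h_\alpha=1$ shows that $|h_\alpha(x)|\ge e^{-C\lambda}$ for some $\alpha$.

Work in such a chart. The preimage of $V$ lies outside $S_i$, so a power of $z_1\cdots z_n$ belongs to $\II_V\cdot B$. This gives $-C\sum_j\log|z_j(x)|\ge\rho-C\lambda$, with possibly different constants. If $N_0$ is large, it follows that $n\ge1$ and that $r=\max_j(-\log|z_j(x)|)$ satisfies
\begin{equation}\label{radius}
0\le N_0\lambda<\rho\le Cr<\infty.
\end{equation}
Say $|z_1(x)|=e^{-r}$, and put $\partial=\partial_1$. This derivation raises the degree of a polynomial in the generators by a bounded amount. Hence $|\partial^kb(x)|\le e^{(C_b+Ck)\lambda}$ for $b\in B$. By (\ref{radius}), the series
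$$b(\gamma(w)):=\sum_{k\ge0}(\partial^kb)(x)\,\frac{w^k}{k!}$$
converge for $|w|\le e^{-r/2}$. They define $K$-points $\gamma(w)$ of the chart, with $\gamma(0)=x$ and
\begin{equation}\label{speed}
|b(\gamma(w))-b(x)|\le e^{(C_b+C)\lambda}|w|.
\end{equation}
In particular $\dist(x,\gamma(w))\le e^{-r/4}$. So the disc lies in $\Omega_{\kappa_0}(x)$ for a fixed $\kappa_0\in(0,1]$, and $\lambda$ is constant on it by (\ref{nearby}). Moreover $\pi\circ\gamma$ is constant, and $z_1(\gamma(w))=z_1(x)+w$. We take $x'$ to be the image of $\gamma(-z_1(x))$ in $U$. It lies in $Y_{i-1}$.

\smallskip\noindent
\emph{Step 2.} For $a\ge r/2$, let $\|\cdot\|_a$ be the supremum norm on $\{|w|\le e^{-a}\}$. Thus $\|\sum c_kw^k\|_a=\max_k|c_k|e^{-ak}$. We write $\|s\|_a$ for $\|s\circ\gamma\|_a$. We claim that for a fixed integer $A\ge2$,
\begin{equation}\label{smalldisc}
\log\|s\|_{Ar}\le m\Phi_t(x)\qquad\text{for all }s\in H^0(mD_t).
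\end{equation}

Let $\xi_1,\dots,\xi_p$ be the admissible derivations given by Corollary \ref{strata}. On $\OO(Z_i)$ we have an identity $(z_1\cdots z_n)^k\partial=\sum b_j\xi_j$, with $k$ and the $b_j\in B$ fixed. For $|w|\le e^{-2r}$, (\ref{speed}) gives $|z_j(\gamma(w))|=|z_j(x)|\ge e^{-r}$ and $|b_j(\gamma(w))|\le e^{C\lambda}$. A power series $P$ satisfies $\|P\|_a=\max\{|P(0)|,e^{-a}\|P'\|_a\}$, since nonzero integers have absolute value $1$. So for $a\ge2r$ and $h\in\OO(Z_i)$,
$$\|h\|_a\le\max\Big\{|h(x)|,\ e^{Cr-a}\max_j\|\xi_jh\|_a\Big\}.$$
Iterate this $k$ times, writing $\xi^I$ for a word of length $|I|$ in the $\xi_j$:
\begin{equation}\label{iterate}
\|s\|_a\le\max\Big\{\max_{|I|<k}e^{(Cr-a)|I|}\,|\xi^Is(x)|,\ \ e^{(Cr-a)k}\max_{|I|=k}\|\xi^Is\|_a\Big\}.
\end{equation}
By admissibility, $\xi^Is$ is the restriction of an element of $H^0(mD_{t+e_0|I|/m})$, for a fixed integer $e_0$. Lemma \ref{lipschitz} and (\ref{radius}) then give
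$$\log|\xi^Is(x)|\le m\Phi_t(x)+C|I|r.$$
The trivial bound for sections gives $\log\|\xi^Is\|_a\le C(m+mt+|I|)\lambda$. Take $a=Ar$, with $A$ large compared to these constants. Then the first term in (\ref{iterate}) is at most $e^{m\Phi_t(x)}$, and the second tends to $0$ as $k\to\infty$. This proves (\ref{smalldisc}).

\smallskip\noindent
\emph{Step 3.} The function $a\mapsto\log\|s\|_a$ is convex, and $\log\|s\|_{r/2}\le mM$ by assumption. With $\theta=1/(2A-1)$ we have $r=\theta Ar+(1-\theta)r/2$. Hence
$$\tfrac1m\log|s(x')|\le\tfrac1m\log\|s\|_r\le\theta\,\Phi_t(x)+(1-\theta)M.$$
Taking the supremum over $m$ and $s$ proves the Lemma, with $\Lambda_0=2A-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
Apply Lemma \ref{onestep} repeatedly, starting from $x$. By (\ref{nearby}), a step from a sufficiently deep point leaves $\lambda$ unchanged and multiplies $\rho$ by at least $\kappa_0/2$. So for $N$ large we can continue until we reach a point of $V$, which takes at most $q$ steps. As $\pi$ is preserved, this point is $\pi(x)$. By the ultrametric inequality, all the balls used lie in $\Omega_\kappa(x)$ for $\kappa=(\kappa_0/2)^{q+1}$. We can take $\Lambda=\Lambda_0^q$.
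\end{proof}

\section{The continuity theorem}

We need one more known result, the Diskant inequality of Boucksom-Favre-Jonsson (\cite{bfj}, Theorem F). Let $P$ and $Q$ be big and nef on a smooth projective variety of dimension $d\ge2$, and let $\sigma$ be the largest number such that $Q-\sigma P$ is pseudo-effective. Then
\begin{equation}\label{diskant}
(Q^{d-1}\cdot P)^{\frac d{d-1}}-(Q^d)(P^d)^{\frac1{d-1}}\ \ge\ \Big((Q^{d-1}\cdot P)^{\frac1{d-1}}-\sigma\,(P^d)^{\frac1{d-1}}\Big)^d.
\end{equation}

\noindent
{\bf Outline.} Step 1 produces a retraction. We then suppose that the restricted volumes have a positive limit. In Step 2, (\ref{diskant}) shows that the moving parts on $V$ for two small values of $t$ nearly agree. Step 3 uses this and the Harnack inequality to find a rational function which is a unit along $V$, and which is small at deep points. Step 4 glues it to sections of $D_{-t}$, giving a nef divisor. Step 5 concludes that $V\not\subseteq\BB_+(D)$.

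\begin{proof}[Proof of Theorem \ref{main}]
If $D$ is not big, then $V=X$ and the statement is the continuity of the volume (\cite{la}, \S2.2.C). So assume that $D$ is big.

\smallskip\noindent
\emph{Step 1.} Lift a transcendence basis of $\CC(V)$ to functions on an affine neighborhood $U_0$ of the generic point of $V$. After shrinking, the resulting map $U_0\to\mathbf A^d$ is \'etale on $V_0=V\cap U_0$. Let $U'$ be the connected component of $U_0\times_{\mathbf A^d}V_0$ containing the diagonal copy of $V_0$. It is \'etale over $U_0$, hence open in the normalization $p:X'\to X$ of $X$ in $\CC(U')$. Let $V'\subset X'$ be the closure of the diagonal. The second projection gives a retraction onto $V'$.

We claim that $V'$ is a component of $\BB_+(p^*D)$. Since $\BB_+(p^*D)\subseteq p^{-1}\BB_+(D)$, it is enough to show that $V'\subseteq\BB_+(p^*D)$. If not, then for a small ample $A$ with $D-A$ rational, some section of a multiple of $p^*(D-A)$ is nonzero on $V'$. As $X$ is normal, the non-leading coefficients of its minimal polynomial are sections of positive multiples of $D-A$. They cannot all vanish on $V$, a contradiction.

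The tameness assumption passes to $(X',V')$, and $\vol_{X|V}(D_j)\le\vol_{X'|V'}(p^*D_j)$. So we may assume that there is a retraction $\pi:X\dashrightarrow V$. We use the notation of \S2--\S4, and fix $\Lambda$ and $\kappa$ as in Proposition \ref{harnack}.

\smallskip\noindent
\emph{Step 2.} Let $\Psi$ be a model function whose defining sections do not all vanish on $V$. Resolving the linear series that they span on $V$, we get a nef $\QQ$-divisor $P_\Psi$ on a smooth projective model of $V$, such that $v_y(P_\Psi)=\Psi(y)$ for general $y\in V(K)$. We compare such divisors on a common model.

Suppose that the Theorem fails. After passing to a subsequence, $\vol_{X|V}(D_j)\ge\beta>0$ for all $j$. For $t>0$, let $\omega(t)$ be the supremum of $(P_\Psi^d)$ over the $\Psi$ of level $t$. It is nondecreasing in $t$, and finite since $P_\Psi$ is at most the pull-back of $D_t$.

We have $\omega(t)\ge\beta$. Indeed, if $L$ lies between $D$ and $D_t$, then $L-D_j$ is ample for large $j$. So $\vol_{X|V}(L)\ge\beta$, and the restricted linear series of sufficiently divisible multiples of $L$ are birational on $V$. By Fujita approximation for such graded series (\cite{lm}, Theorem 3.5), $\vol_{X|V}(L)$ is the limit of the normalized volumes of the subseries generated in a single degree. Each of these is at most the corresponding $(P_\Psi^d)$. Therefore
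$$\omega_0:=\lim_{t\to0^+}\omega(t)>0.$$

Fix a small $\epsilon>0$, and $\tau>0$ with $\omega(\tau)\le\omega_0+\epsilon$. By Lemma \ref{model} there is a model function $\Psi$ of level $\tau$ with $\Phi_{\tau/2}\le\Psi$. Put $P=P_\Psi$. For each $0<t\le\tau/2$ choose a model function $\Psi_t$ of level $t$ such that $Q_t=P_{\Psi_t}$ has $(Q_t^d)\ge\omega_0-\epsilon$. Since $\Psi_t\le\Psi$ we have $Q_t\le P$, and so
$$\omega_0-\epsilon\le(Q_t^d)\le(Q_t^{d-1}\cdot P)\le(P^d)\le\omega_0+\epsilon.$$
If $\epsilon$ is small in terms of $\omega_0$, $d$ and $\Lambda$, then (\ref{diskant}) shows that
\begin{equation}\label{psef}
Q_t-\big(1-\tfrac1{2\Lambda}\big)P\quad\text{is pseudo-effective for all }0<t\le\tau/2.
\end{equation}
For $d=1$ this follows by comparing degrees. From now on $\tau$, $\Psi$ and $P$ are fixed.

\smallskip\noindent
\emph{Step 3.} Let $s_1$ be one of the sections defining $\Psi$ which is nonzero on $V$. Choose $k\ge0$ with $\dv(s_1)+k\Gamma\ge0$, and put
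$$\Gamma_2=\Gamma_1+\dv(s_1)+k\Gamma,\qquad\lambda'(x)=v_x(\Gamma_2).$$
Then $V\not\subseteq\Gamma_2$, $\lambda'\ge\lambda$, and $|s_1|\ge e^{-\lambda'}$. By (\ref{variation}) and (\ref{nearby}), we can take the constant $N$ of Proposition \ref{harnack} to be an integer so large that $\Psi$ and $\lambda'$ are constant on $\Omega_\kappa(x)$ whenever $\rho(x)>N\lambda'(x)$.

As $P$ is big, there is a rational $\delta>0$ such that $\frac12P-\delta\Gamma_{2|V}$ is big. Only now do we choose $t>0$, so small that
$$t\le\tau/2,\qquad 2t\le\min\{\eta,\delta\},\qquad 3C_0t(N+1)\le\delta.$$
By (\ref{psef}), the divisor
$$\Lambda Q_t-(\Lambda-1)P-\delta\Gamma_{2|V}=\Lambda\Big(Q_t-\big(1-\tfrac1{2\Lambda}\big)P\Big)+\Big(\tfrac12P-\delta\Gamma_{2|V}\Big)$$
is big. So there are $m\ge1$ and a nonzero $u\in\CC(V)$ such that, for general $y\in V(K)$,
$$\tfrac1m\log|u(y)|\le\Lambda\Psi_t(y)-(\Lambda-1)\Psi(y)-\delta\lambda'(y).$$
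The rational function $w=u\circ\pi$ is a unit at the generic point of $V$.

Let $x$ be a general point with $\rho(x)>N\lambda'(x)$, and let $y=\pi(x)$. On $\Omega_\kappa(x)$ we have $\Phi_t\le\Psi=\Psi(y)$. Proposition \ref{harnack} with $M=\Psi(y)$ gives $\Phi_t(x)\ge\Lambda\Phi_t(y)-(\Lambda-1)\Psi(y)$. Since $\Psi_t\le\Phi_t$, we get
$$\tfrac1m\log|w(x)|\le\Phi_t(x)-\delta\lambda'(x).$$
We draw two consequences for such $x$. First, as $2t\ell\le\delta\lambda'$,
\begin{equation}\label{first}
\tfrac1m\log|w(x)|\le v_x(D_{-t}).
\end{equation}
Second, Lemma \ref{lipschitz} and the choice of $t$ give
$$\tfrac1m\log|w(x)|\le\Phi_{-2t}(x)+3C_0t\big(\rho(x)-N\lambda'(x)\big).$$
By Lemma \ref{model}, $\Phi_{-2t}$ is bounded by a model function of level $-t$. After replacing $m$ by a multiple and $w$ by the corresponding power, we thus have finitely many nonzero $g_i\in H^0(mD_{-t})$ and a constant $c>0$ with
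\begin{equation}\label{second}
\log|w(x)|\le\log\max_i|g_i(x)|+c\big(\rho(x)-N\lambda'(x)\big).
\end{equation}

\smallskip\noindent
\emph{Step 4.} Let $h:W\to X$ be a projective resolution on which the ideals $\II_V$ and $\II_V+\OO_X(-N\Gamma_2)$, and the fractional ideals $(g_i)$ and $(g_i,w)$, become invertible. On $W$ we then have divisors $H$, $L_1$, $L_2$ such that, for general $x$,
\begin{gather*}
v_x(H)=\max\{0,\ \rho(x)-N\lambda'(x)\},\\
v_x(L_1)=\log\max_i|g_i(x)|,\qquad v_x(L_2)=\max\{v_x(L_1),\ \log|w(x)|\}.
\end{gather*}
The divisors $L_1$ and $L_2$ are basepoint-free, $H$ and $G=L_2-L_1$ are effective, and $L_1\le mh^*D_{-t}$. By (\ref{first}) and (\ref{second}), every general $x$ centered on $H$ satisfies
\begin{equation}\label{onH}
v_x(L_2)\le v_x(mD_{-t})\qquad{\rm and}\qquad v_x(G)\le c\,v_x(H).
\end{equation}

It follows that a component $F$ of $G$ which meets $H$ is a component of $H$. Otherwise, take an arc in $F$, centered on $F\cap H$ and not contained in $H$. Perturbing it to higher and higher order gives general points $x$ for which $v_x(H)$ is a fixed positive number, while $v_x(G)\to\infty$. This contradicts (\ref{onH}).

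Let $G_0$ be the part of $G$ supported on $H$, and put $L_3=L_1+G_0$. Then $L_3=L_2$ in a neighborhood of $H$, and $L_3=L_1$ away from $H$. A curve contained in $H$ has the same degree on $L_3$ as on $L_2$. Any other curve has nonnegative degree on both $L_1$ and $G_0$. Hence $L_3$ is nef. The first inequality in (\ref{onH}) gives $L_3\le mh^*D_{-t}$.

\smallskip\noindent
\emph{Step 5.} Let $E\subset W$ be a prime divisor mapping onto $V$. It is a component of $H$, since $V\not\subseteq\Gamma_2$. Therefore $\ord_EL_3=\ord_EL_2\ge-\ord_Ew=0$.

As $h^*\Gamma$ is big and nef, there is an effective divisor $F_0$ such that $h^*\Gamma-\alpha F_0$ is ample for all small rational $\alpha>0$. Then
$$\tfrac1mL_3+\tfrac t2\big(h^*\Gamma-\alpha F_0\big)$$
is an ample $\QQ$-divisor bounded above by $h^*D_{-t/2}$. Let $x$ be a general arc transverse to $E$ at a general point. Its center on $X$ is a point $x_0\in V\cap U$. Using generating sections of multiples of the ample divisor above, we get $\Phi_{-t/2}(x)\ge-\frac{t\alpha}2v_x(F_0)$. Letting $\alpha\to0$ gives $\Phi_{-t/2}(x)\ge0$.

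By Lemma \ref{model}, there are $k\ge1$ and $s\in H^0(kD_{-t/4})$ with $|s(x)|\ge1$. This means that $s(x_0)\ne0$. So
$$D\sim_\RR\tfrac t4\Gamma+\big(\tfrac1k\dv(s)+D_{-t/4}\big)$$
is the sum of an ample divisor and an effective divisor which avoids $x_0$. This contradicts $x_0\in V\subseteq\BB_+(D)$.
\end{proof}

\section{Some remarks on tame varieties}

It remains to relate tameness to the number of singularity types. We use a theorem of Ephraim \cite{eph}: on a reduced complex space, the set of points whose germ is isomorphic to a given germ is a locally closed submanifold, along which the space is locally a product.

\begin{proof}[Proof of Corollary \ref{types}]
Let $\Sigma$ be $X$ in the first case, and the non-log-canonical locus in the second. It is closed, it is preserved by the local flows of vector fields on $X$, and $X$ has at most countably many analytic types along it. We show by Noetherian induction that every subset with these three properties is holonomic.

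Let $r(x)$ be the dimension of the space of values at $x$ of germs of vector fields on $X$. It is the same for algebraic and for analytic germs. It is Zariski lower semicontinuous, and constant along flows. Let $Z$ be a component of $\Sigma$. It is preserved by the flows, so all vector fields are tangent to it. By Ephraim's theorem, the points with the same germ as $x$ form a submanifold of dimension at most $r(x)$. Countably many of these cover $Z$, so $r=\dim Z$ at a general point of $Z$.

Let $S$ be the set of points of $Z$ at which $\Sigma$ is smooth and $r=\dim Z$. Then $S$ is a leaf, open in $\Sigma$, and $\Sigma\smallsetminus S$ again has the three properties.
\end{proof}

\begin{remark}\label{open}
Tameness enters the proof of Theorem \ref{main} only through Corollary \ref{strata}. The case not covered is that of non-log-canonical singularities whose analytic type varies along a subvariety strictly containing $V$. On such a subvariety neither Lemma \ref{ambient} nor Proposition \ref{lifting} provides enough admissible derivations, and we do not know whether the conclusion of Theorem \ref{main} still holds.
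\end{remark}

\begin{thebibliography}{ELMNP2}

\bibitem[Am]{am} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[Bi]{bi} C. Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017).

\bibitem[BCL]{bcl} S. Boucksom, S. Cacciola and A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014).

\bibitem[BFJ]{bfj} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[BJ]{bj} S. Boucksom and M. Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022).

\bibitem[CL]{cl} S. Cacciola and A. F. Lopez, \emph{Nakamaye's theorem on log canonical pairs}, Ann. Inst. Fourier \textbf{64} (2014).

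\bibitem[CT]{ct} T. Collins and V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. \textbf{202} (2015).

\bibitem[ELMNP1]{elmnp1} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[ELMNP2]{elmnp2} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009).

\bibitem[ELN]{eln} L. Ein, R. Lazarsfeld and M. Nakamaye, \emph{Zero-estimates, intersection theory, and a theorem of Demailly}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[EP]{ep} L. Ein and M. Popa, \emph{Extension of sections via adjoint ideals}, Math. Ann. \textbf{352} (2012).

\bibitem[Eph]{eph} R. Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. \textbf{241} (1978).

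\bibitem[FHX]{fhx} Y. Fang, J. Han and M. Xia, \emph{The envelope property for unibranch projective varieties}, arXiv:2611.26301.

\bibitem[Fu]{fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[La]{la} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{lm} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[Lo]{lo} A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties, II: the case of real divisors}, arXiv:1405.6910.

\bibitem[Mu]{mu} T. Murayama, \emph{Seshadri constants and Fujita's conjecture via positive characteristic methods}, Ph.D. thesis, arXiv:1905.03839.

\bibitem[Na1]{na1} M. Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. \textbf{318} (2000).

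\bibitem[Na2]{na2} M. Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[Sa]{sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo \textbf{27} (1980).

\bibitem[Siu]{siu} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998).

\bibitem[Wu]{wu} L. Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\end{thebibliography}

\end{document}
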